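\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\ee{\mathbf e}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Euclidean distortion of root tori and compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a root lattice or the dual of one. We complete the determination of the least distortion with which the flat torus $\R^n/L$ embeds in a Hilbert space. In particular, we prove a conjecture of Heimendahl, L\"ucke, Vallentin and Zimmermann on the lattices $A_n^*$. We also obtain the exact Euclidean distortion of every compact simply connected Lie group. For $SU(n)$ it is asymptotic to $\sqrt{2\log n}$.
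\end{abstract}

\maketitle

{\it Keywords:} Root lattice; Flat torus; Euclidean distortion; Alcove; Compact Lie group

\section{Introduction}

Let $L$ be a lattice in an $n$-dimensional Euclidean space $\mathcal E$, and give the torus $\mathcal E/L$ the quotient metric. The {\em Euclidean distortion} $c_2(X)$ of a metric space $X$ is the infimum of the numbers $C$ for which some map $f$ from $X$ to a Hilbert space satisfies
$$d(x,y)\le |f(x)-f(y)|\le C\,d(x,y)\qquad\text{for all }x,y\in X.$$
We write $c_2(L)$ for $c_2(\mathcal E/L)$. This paper computes $c_2(L)$ for the root lattices and their duals.

The distortion of flat tori was first studied by Khot and Naor \cite{KN}, who found lattices with $c_2(L)$ of order at least $\sqrt n$. Upper bounds for arbitrary lattices were given in \cite{KN}, \cite{HR} and \cite{ART}. Few exact values are known (see \cite[\S 1.2.4]{BDMQV}). Heimendahl, L\"ucke, Vallentin and Zimmermann \cite{HLVZ} expressed $c_2(L)^2$ as the value of an infinite-dimensional semidefinite program. They solved it for $\Z^n$ and $D_n^*$, and they determined optimal embeddings in dimension two. Moustrou and Vallentin \cite{MV} solved it for $A_2$ and $E_8$. The argument for $D_n^*$ does not carry over directly to $A_n^*$, and it is conjectured in \cite[Remark 7.2]{HLVZ} that uniform weights on the roots give an optimal embedding in that case too.

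We prove this conjecture and treat all the remaining irreducible root lattices and duals. This suffices, since the distortion of an orthogonal sum is the largest distortion of a summand. Our first result concerns the root lattices (see Theorems \ref{An}, \ref{Dn} and \ref{En}).

\begin{thm*}
For $n\ge1$,
$$c_2(A_n)^2=\frac{\pi^2}{n(n+1)^2}\sum_{k=1}^n\frac{k(n+1-k)}{\sin^2\frac{\pi k}{n+1}}=2\log n+O(1).$$
For $n\ge4$,
$$c_2(D_n)^2=\pi^2\Big(\frac14+\frac{n-2}{2n}\,b_n\Big),\qquad
b_n=\max_{0\le y<1/2}\frac{1-2y+ny^2-\frac n4\sin^2\pi y}{\cos^2\pi y+\cos^n\pi y}.$$
Moreover,
$$c_2(E_6)^2=\frac{32\pi^2}{81},\qquad c_2(E_7)^2=\frac{3\pi^2}{8},\qquad c_2(E_8)^2=\frac{15\pi^2}{32}.$$
\end{thm*}

The cases $A_1$, $A_2$, $E_8$ and $D_4$ (which is similar to $D_4^*$) are contained in \cite{HLVZ} and \cite{MV}. We include them because we need the form of the optimal embeddings. One has $b_n=\frac12$ for $n\le17$, but $b_n>\frac12$ for all large $n$.

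For the dual lattices we obtain the following statement (see Theorems \ref{Andual} and \ref{Endual}).

\begin{thm*}
Let $L$ be $A_n^*$, $E_6^*$ or $E_7^*$, and let $\Phi$ be the root system of $L^*$. Then the map $x\mapsto(e^{2\pi i(\alpha,x)})_{\alpha\in\Phi}$ is, up to scaling, an embedding of $\mathcal E/L$ of least distortion, and
$$c_2(A_n^*)^2=\frac{\pi^2\,n(n+2)}{3(n+1)^2},\qquad c_2(E_6^*)^2=\frac{32\pi^2}{81},\qquad c_2(E_7^*)^2=\frac{9\pi^2}{20}.$$
\end{thm*}

All our embeddings use only roots and minuscule weights, so they extend from a maximal torus to the whole group. This gives the third result (see Theorem \ref{groups}).

\begin{thm*}
Let $G$ be a compact simply connected Lie group with a bi-invariant Riemannian metric, and let $T$ be a maximal torus. Then $c_2(G)=c_2(T)$. In particular, $c_2(SU(n))^2=2\log n+O(1)$, while the other simple simply connected groups have uniformly bounded distortion.
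\end{thm*}

Our lower bounds come from the dual program of \cite{HLVZ}. The main work is in the upper bounds, where a trigonometric polynomial must be shown to dominate the squared distance from the lattice on the whole Voronoi cell.

In Section 3 we treat type $A$. For $A_n$, the inequality follows by comparing the logarithms of two conjugate cyclic matrices. For $A_n^*$, it follows from an averaging argument. Section 4 deals with $D_n$. In Section 5 we restrict the points at which the inequality could fail, in terms of the extended Dynkin diagram. Here we use the notion of border, introduced by Cellini and Marietti \cite{CM} to describe the faces of the root polytope. In the exceptional types only a few points and edges remain, and we check them in Section 6. Finally, Section 7 is devoted to Lie groups.

\section{Preliminaries}

We collect here the notation and three basic facts. Our references for root systems and lattices are \cite{Bou} and \cite{CS}, and simple roots are numbered as in \cite{Bou}. We write $|\cdot|$ for Euclidean, Hilbert and Hilbert--Schmidt norms. For real $t$, we put $\ee(t)=e^{2\pi it}$ and let $\|t\|$ be the distance from $t$ to $\Z$. We often use the bound $\|t\|^2\le\frac14\sin^2\pi t$. The distance from $x\in\mathcal E$ to $L$ is denoted by $d(x)$.

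Let $\Phi$ be an irreducible simply laced root system in $\mathcal E$, with roots of squared length $2$. The following symbols refer to $\Phi$.
$$
\begin{array}{l@{\qquad}l}
Q,\ P=Q^* & \text{the root lattice and the weight lattice},\\
\alpha_i,\ \omega_i & \text{the simple roots and the fundamental weights},\\
\theta=\sum m_i\alpha_i & \text{the highest root; we set }\alpha_0=-\theta,\ m_0=1,\\
\mathcal A & \text{the closed fundamental alcove},\\
v_0=0,\ v_i=\omega_i/m_i & \text{the vertices of }\mathcal A,\\
H_i & \text{the wall of $\mathcal A$ opposite to $v_i$, orthogonal to }\alpha_i,\\
t_i(x) & \text{the barycentric coordinates of }x\in\mathcal A,\\
I(x) & \text{the set of }i\in\{0,\dots,n\}\text{ with }t_i(x)>0.
\end{array}
$$
A node $j$ of the extended Dynkin diagram is {\em special} if $m_j=1$. The lattice $P$ is the union of the cosets $v_j+Q$ with $j$ special.

Let $W$ be a finite group of orthogonal maps that preserves $L$ and acts irreducibly on $\mathcal E$. Except in Section 4, it will be the Weyl group of $\Phi$. For $u\in L^*$, we set
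$$\psi_u(x)=\frac1{|W|}\sum_{w\in W}\sin^2\pi(wu,x).$$
By irreducibility, the average of $(wu,x)^2$ over $W$ is $|u|^2|x|^2/n$.

The first two parts of the next proposition are the $W$-invariant forms of the primal and dual bounds in \cite[Section 2]{HLVZ}.

\begin{pro}\label{bounds}
\begin{enumerate}
\item Let $\Psi=\sum a_u\psi_u$ be a finite sum with $a_u\ge0$, and put $\Lambda=\frac{\pi^2}n\sum a_u|u|^2$. Then $\Psi\le\Lambda d^2$. If $\Psi\ge d^2$, then $c_2(L)^2\le\Lambda$.
\item Let $\nu$ be a finite positive measure on $\mathcal E$ with $\int\psi_u\,d\nu\le|u|^2/n$ for all $u\in L^*$. Then $c_2(L)^2\ge\pi^2\int d^2\,d\nu$.
\item Suppose that $a\psi_{u_0}\ge d^2$, with equality at some $x_0\notin L$, and that $\psi_u(x_0)/|u|^2$ is maximal over $L^*\setminus\{0\}$ at $u_0$. Then $c_2(L)^2=\pi^2a|u_0|^2/n$. The maximality condition holds if $L=P$, $u_0=\theta$ and $\psi_\theta(x_0)\ge\frac12$.
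\end{enumerate}
\end{pro}

\begin{proof}
(1) The bound $\Psi\le\Lambda d^2$ follows from $\sin^2t\le t^2$ and periodicity. The map $f$ with coordinates $\frac12\sqrt{a_u/|W|}\;\ee((wu,x))$ satisfies $|f(x)-f(y)|^2=\Psi(x-y)$.

(2) Let $f$ be as in the definition of $c_2$, with constant $C$, and put $z_u=4|\hat f(u)|^2$. By Parseval's identity, the mean of $|f(x+y)-f(y)|^2$ over $y$ is $\sum z_u\sin^2\pi(u,x)$. Averaging over $W$ gives $d^2\le\sum z_u\psi_u\le C^2d^2$. Letting $x\to0$ and using Fatou's lemma, we get $\pi^2\sum z_u|u|^2/n\le C^2$. Now integrate the left inequality against $\nu$.

(3) Apply (1), and apply (2) to the mass $|u_0|^2/(n\psi_{u_0}(x_0))$ at $x_0$. For the last statement, note that $\psi_u\le1$ and that every nonzero $u\in Q\setminus\Phi$ has $|u|^2\ge4$.
\end{proof}

The other two facts are classical.

\begin{pro}\label{nearest}
Let $x\in\mathcal A$, and let $j$ be special. The points of $v_j+Q$ nearest to $x$ are the images of $v_j$ under the group generated by the reflections in the walls $H_i$, $i\notin I(x)$.
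\end{pro}

\begin{proof}
The coset is the orbit of $v_j$ under the affine Weyl group. Any other point $v$ of this orbit lies strictly on the far side of some wall $H_i$. The reflection in $H_i$ moves $v$ strictly closer to each interior point of $\mathcal A$. It also moves $v$ strictly closer to $x$, unless $x\in H_i$, in which case the distance is unchanged. We conclude by induction on the distance from a fixed interior point.
\end{proof}

\begin{pro}\label{geodesic}
Let $G$ be a compact connected Lie group with a bi-invariant Riemannian metric. Let $\mathcal E$ be the Lie algebra of a maximal torus, and let $L$ be the kernel of $\exp$ on $\mathcal E$. Then $d_G(1,\exp x)=d(x)$ for all $x\in\mathcal E$.
\end{pro}

\begin{proof}
A shortest geodesic from $1$ to $\exp x$ is conjugate to a path $\exp(ty)$, $0\le t\le1$, with $y\in\mathcal E$. Then $\exp y$ is conjugate to $\exp x$, so $y\in wx+L$ for some $w$ in the Weyl group. Hence $|y|\ge d(x)$. The reverse inequality is clear.
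\end{proof}

\section{Type $A$}

In this section $N=n+1$, and $\mathcal E$ is the hyperplane $\sum x_i=0$ of $\R^N$. Recall that $|\omega_k|^2=k(N-k)/N$, and that $\omega_k$ is a shortest vector of $\omega_k+Q$.

\begin{lem}\label{shift}
For $L=A_n$ and all $x\in\mathcal E$,
$$d(x)^2\le\sum_{k=1}^n\frac{\psi_{\omega_k}(x)}{N\sin^2(\pi k/N)}.$$
\end{lem}

\begin{proof}
We index rows and columns by $\Z/N$. Let $A$ be the Hermitian matrix with entries
$$A_{pq}=\frac1N\sum_{j=0}^{N-1}\frac jN\,\ee\Big(\frac{j(p-q)}N\Big).$$
Then $S=\exp(2\pi iA)$ is the cyclic permutation matrix with $S_{p,p+1}=1$. For $p\ne q$ we have
$$|A_{pq}|^2=\frac1{4N^2\sin^2(\pi(p-q)/N)}.$$

The sums $s_p=x_1+\dots+x_p$ are well defined for $p\in\Z/N$. Put $U=\diag(\ee(s_p))$ and $B=UAU^{-1}$. Since $A$ and $B$ have the same trace, the path
$$\gamma(\tau)=S^{-1}\exp\big(2\pi i(A+\tau(B-A))\big),\qquad 0\le\tau\le1,$$
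lies in $SU(N)$. It joins $1$ to $S^{-1}USU^{-1}=\diag(\ee(-x_p))$.

At a skew-Hermitian matrix $X$, the differential of $\exp$ sends $Y$ to $\int_0^1e^{sX}Ye^{(1-s)X}ds$, which has norm at most $|Y|$. Thus $\gamma$ has length at most $2\pi|B-A|$. By Proposition \ref{geodesic}, its endpoints are at distance $2\pi d(x)$. Therefore
$$d(x)^2\le|B-A|^2=\sum_{k=1}^n\ \sum_{p\in\Z/N}\frac{\sin^2\pi(s_{p+k}-s_p)}{N^2\sin^2(\pi k/N)}.$$
Each difference $s_{p+k}-s_p$ is a sum of $k$ distinct coordinates of $x$. Averaging over all permutations of the coordinates proves the lemma.
\end{proof}

\begin{thm}\label{An}
We have
$$c_2(A_n)^2=\frac{\pi^2}{nN^2}\sum_{k=1}^n\frac{k(N-k)}{\sin^2(\pi k/N)}=2\log n+O(1).$$
\end{thm}

\begin{proof}
The upper bound follows from Lemma \ref{shift} and Proposition \ref{bounds}(1).

For the lower bound, let $\nu$ have mass $1/(nN\sin^2(\pi j/N))$ at $\omega_j$, for $1\le j\le n$. If $u\in k\omega_1+Q$ with $0\le k\le n$, then $\psi_u(\omega_j)=\sin^2(\pi jk/N)$. By orthogonality of the characters of $\Z/N$,
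$$\sum_{j=1}^n\frac{\sin^2(\pi jk/N)}{\sin^2(\pi j/N)}=\sum_{j=1}^n\Big|\sum_{l=0}^{k-1}\ee(jl/N)\Big|^2=Nk-k^2.$$
Hence $\int\psi_u\,d\nu=k(N-k)/(nN)\le|u|^2/n$. Since $d(\omega_j)^2=j(N-j)/N$, Proposition \ref{bounds}(2) gives the required bound.

The asymptotic formula holds because
$$\frac{\pi^2z(1-z)}{\sin^2\pi z}-\frac1z-\frac1{1-z}$$
is bounded on $(0,1)$.
\end{proof}

We now prove the conjecture of \cite{HLVZ}.

\begin{thm}\label{Andual}
For $L=A_n^*$, a multiple of $\psi_\theta$ defines an optimal embedding, and
$$c_2(A_n^*)^2=\frac{\pi^2(N^2-1)}{3N^2}.$$
\end{thm}

\begin{proof}
For $n\le2$, the lattice $A_n^*$ is similar to $A_n$, and the statement follows from Lemma \ref{shift} and Theorem \ref{An}. So let $N\ge4$, and identify the torus with $\R^N/(\Z^N+\R(1,\dots,1))$.

Given $x$, we add a constant to its coordinates so that $m=\frac1N\sum\ee(x_i)$ is real and nonnegative. Then
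$$\psi_\theta(x)=\frac N{2(N-1)}(1-m^2).$$
With $\eta=1-N^{-2}$, we claim that
\begin{equation}\label{claim}
d(x)^2\le\frac{N\eta}{12}(1-m^2).
\end{equation}

For $t\in\R$, let $y_i\in[-\frac12,\frac12)$ be congruent to $x_i-t$ modulo $1$. Then
$$d(x)^2\le\sum y_i^2-\frac1N\Big(\sum y_i\Big)^2\le\sum\|x_i-t\|^2-\frac1N\Big\|\sum x_i-Nt\Big\|^2.$$
We integrate this over $[0,1]$ against the probability density $1+\cos2\pi t$. The Fourier series of $\|z\|^2$ begins with $\frac1{12}-\frac1{\pi^2}\cos2\pi z$, and the last term above involves only frequencies divisible by $N$. We obtain
$$d(x)^2\le\frac{N\eta}{12}-\frac{Nm}{2\pi^2}.$$
This implies \eqref{claim} if $\eta m\le6/\pi^2$.

On the other hand, the choice $t=0$ gives $d(x)^2\le\frac14\sum\sin^2\pi x_i=N(1-m)/8$. This implies \eqref{claim} if $\eta m\ge\frac12+N^{-2}$. Since $\frac12+\frac1{16}<6/\pi^2$, the claim follows.

At $x_0=(1,2,\dots,N)/N$ we have $m=0$. The coordinates of any representative of $x_0$ differ pairwise by at least $1/N$, so $d(x_0)^2=N\eta/12$. Thus equality holds in \eqref{claim} at $x_0$, and $\psi_\theta(x_0)>\frac12$. Proposition \ref{bounds}(3) completes the proof.
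\end{proof}

\section{Type $D$}

In this section $L=D_n$ with $n\ge4$, and $W$ is the group of all signed permutations. The Voronoi cell is defined by the inequalities $|x_i|+|x_j|\le1$, $i\ne j$. For $0\le y\le\frac12$, we abbreviate
$$s=\sin^2\pi y,\qquad c=\cos\pi y,\qquad g=\tfrac s4-y^2,\qquad h=\tfrac12-2y+\tfrac s2.$$
Note that $g\ge0$ and that $h$ is a decreasing function of $y$.

\begin{lem}\label{elementary}
Let $k\ge2$ be an integer. If $kg+\frac12c^k<h$, then $y<\frac1{11}$ and $ks\le2(1+c^k)$.
\end{lem}

\begin{proof}
Put $f=kg+\frac12c^k$ and $t=ks$. If $k=2$, then $f-h=2y(1-y)-\frac s2\ge0$, because $\sin\pi y\le4y(1-y)$. So $k\ge3$. We distinguish four ranges.

On $[\frac13,\frac12]$, the function $3g-h$ is concave and nonnegative at both ends. Hence $f\ge h$.

On $[\frac14,\frac13]$, we have $g\ge\frac1{16}$ by concavity, and $c\ge\frac12$. Hence $f\ge\frac k{16}+2^{-k-1}\ge\frac14\ge h$.

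On $[\frac1{11},\frac14]$, we have $g\ge s/8$ and $c^k=(1-s)^{t/2s}\ge2^{-t}$. The minimum of $t/8+2^{-t-1}$ over all real $t$ exceeds $0.36$, whereas $h<0.36$. Hence $f\ge h$.

Thus $y<\frac1{11}$. In this range $g\ge0.1458\,s$ and $c^k\ge e^{-0.522\,t}$, since $y^2/s$ and $-\log(1-s)/s$ are increasing. If $t>2(1+c^k)$, then $t>2.53$. The function $0.1458\,t+\frac12e^{-0.522\,t}$ is increasing for $t\ge2.53$, and it exceeds $\frac12$ at $2.53$. So we would again have $f\ge h$.
\end{proof}

Let $R(y)=(1-2y-ng)/(c^2+c^n)$ for $0\le y<\frac12$. Then $R(0)=\frac12$, and $R(y)>\frac12$ if and only if $ng+\frac12c^n<h$. By the lemma, $R$ attains its maximum $b=b_n$ at a point $y_*<\frac1{11}$ where
\begin{equation}\label{star}
ns\le2(1+c^n).
\end{equation}
Here we take $y_*=0$ if $b=\frac12$. Since $s\le2y$ at $y_*$, we have $\frac12\le b\le1$. We set $a=\frac14-\frac bn\ge0$ and
\begin{equation}\label{psiD}
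\Psi(x)=a\sum_i\sin^2\pi x_i+b\Big(1-\prod_i\cos\pi x_i\Big).
\end{equation}
Thus $\Psi=an\psi_{u_1}+2b\psi_{u_2}$, with $u_1=(1,0,\dots,0)$ and $u_2=(\frac12,\dots,\frac12)$. The corresponding constant is $\Lambda=\pi^2(a+\frac b2)$.

\begin{pro}\label{primalD}
We have $\Psi\ge d^2$.
\end{pro}

\begin{proof}
Suppose that $F(x)=\Psi(x)-|x|^2$ has a negative minimum on the Voronoi cell, attained at a point $x$ with $x_1\ge\dots\ge x_n\ge0$.

Assume first that $x_1\le\frac12$, and let $\bar s$ be the mean of the numbers $\sin^2\pi x_i$. Then $\prod\cos\pi x_i\le(1-\bar s)^{n/2}\le1-\bar s$. Hence $\Psi(x)\ge(an+b)\bar s=n\bar s/4\ge|x|^2$, a contradiction. Also $F(u_1)=2b-1\ge0$. So $x_1=1-y$ with $0<y<\frac12$.

As a function of a single coordinate $z$, $F$ equals $a\sin^2\pi z+B\cos\pi z-z^2$ plus a constant, for some real $B$. Its derivative is
$$\sin\pi z\,\Big(2\pi a\cos\pi z-\pi B-\frac{2z}{\sin\pi z}\Big),$$
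and the bracket is strictly decreasing on $(0,1)$. So there is no local minimum in $(0,1)$, and each nonzero coordinate of $x$ occurs in a tight inequality of the cell. It follows that $x=(1-y,y,\dots,y,0,\dots,0)$, with $k\ge2$ nonzero entries. At such a point,
\begin{equation}\label{Fk}
F=kas+b(1+c^k)-(1-2y+ky^2)=kg+b\Big(1+c^k-\frac{ks}n\Big)-1+2y.
\end{equation}
The definition of $b$ excludes $k=n$. Moreover, $F\ge kg+\frac12c^k-h$. Lemma \ref{elementary} therefore gives $y<\frac1{11}$ and $ks\le4$.

The second derivative of $F$ with respect to $x_n$ is nonnegative at $x$, which means that $bc^k\le2a-2/\pi^2$. The derivative of \eqref{Fk} with respect to $y$ vanishes. Using $\tan\pi y\ge\pi y$, we deduce that
$$\frac2k=\pi bc^k\tan\pi y-\pi a\sin2\pi y+2y\le2\pi as\tan\pi y\le\frac\pi2\,s\tan\pi y.$$
Thus $\tan\pi y\ge4/(\pi ks)\ge1/\pi$. This is impossible, since $\tan\frac\pi{11}<\frac1\pi$.
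\end{proof}

\begin{thm}\label{Dn}
For $n\ge4$, we have $c_2(D_n)^2=\pi^2\big(\frac14+\frac{n-2}{2n}b_n\big)$.
\end{thm}

\begin{proof}
The right-hand side equals $\Lambda$, so the upper bound follows from Proposition \ref{primalD}.

From now on, $s$ and $c$ are evaluated at $y_*$. We have $\Psi=d^2$ at both $u_2$ and $x_*=(1-y_*,y_*,\dots,y_*)$. Let $\nu$ have mass $p$ at $u_2$ and mass $q$ at $x_*$, where
$$p+qs=\tfrac1n,\qquad p+q(1+c^n)=\tfrac12.$$
Then $q>0$, and $p\ge0$ by \eqref{star}. These two equations say that $\int\psi_u\,d\nu=|u|^2/n$ for $u=u_1,u_2$. Hence $\int d^2\,d\nu=\int\Psi\,d\nu=a+\frac b2$. It remains to check the hypothesis of Proposition \ref{bounds}(2).

If $u\in\Z^n$, then $\psi_u(u_2)\le|u|^2$, and
$$\psi_u(x_*)=\tfrac12\Big(1-\prod\cos2\pi u^{(i)}y_*\Big)\le\sum\sin^2\pi u^{(i)}y_*\le|u|^2s,$$
where the $u^{(i)}$ are the coordinates of $u$. So $\int\psi_u\,d\nu\le|u|^2(p+qs)=|u|^2/n$.

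If $u\in u_2+\Z^n$, let $r$ be the number of its coordinates different from $\pm\frac12$. Then $\psi_u(u_2)=\frac12$, and
$$\psi_u(x_*)=\tfrac12\Big(1+\prod\cos2\pi u^{(i)}y_*\Big)\le\tfrac12(1+c^{n-r})\le\tfrac12(1+c^n+rs).$$
Since $qs\le1/n$ and $|u|^2\ge\frac n4+2r$, we obtain $\int\psi_u\,d\nu\le\frac14+\frac r{2n}\le|u|^2/n$.
\end{proof}

\begin{rem}\label{remD}
Suppose that $R(y)>\frac12$. From $c^n\ge1-ns/2$ we get $ny^2>2y-s/2$. Since $y<\frac1{11}$, this gives $n>22-\pi^2/2>17$. Hence $b_n=\frac12$ and $c_2(D_n)^2=\pi^2(n-1)/(2n)$ for $4\le n\le17$.

This simpler formula fails for large $n$. By \eqref{star}, the numbers $ny_*^2$ are bounded. Substituting $\sigma=ny^2$, we find that
$$\lim_{n\to\infty}b_n=\max_{\sigma\ge0}\frac{1-(\pi^2/4-1)\sigma}{1+e^{-\pi^2\sigma/2}}.$$
The quotient exceeds $\frac12$ at $\sigma=\frac1{10}$.
\end{rem}

\section{Minimizers and borders}

Let $\Phi$ be of type $E_6$, $E_7$ or $E_8$, and let $L$ be $Q$ or $P$. Let $\Psi$ be a nonnegative combination of functions $\psi_u$, where each $u\in L^*$ is a root or a minuscule weight. The function $F=\Psi-d^2$ is invariant under the affine Weyl group, so it attains its global minimum on $\mathcal A$. In this section we locate the minimizers.

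Put $\Sigma=\{0\}$ if $L=Q$, and let $\Sigma$ be the set of special nodes if $L=P$. By Proposition \ref{nearest}, $d(x)=\min_{j\in\Sigma}|x-v_j|$ for $x\in\mathcal A$. Let $\Sigma(x)$ be the set of those $j\in\Sigma$ that attain this minimum.

\begin{samepage}
For $j\in\Sigma$, we define two sets of nodes.
\begin{itemize}
\item If $j\notin I(x)$, then $\Gamma_j$ is the connected component of $j$ in the extended diagram with $I(x)$ removed, and $\partial_j$ is the set of nodes of $I(x)$ adjacent to $\Gamma_j$.
\item If $j\in I(x)$, then $\Gamma_j=\emptyset$ and $\partial_j=\{j\}$.
\end{itemize}
\end{samepage}
When $0\notin I(x)$, the set $\partial_0$ is the {\em border} of $I(x)$ in the sense of \cite[Section 3]{CM}. It is shown there that the border determines the face of the root polytope exposed by $x$.

The next proof restricts $F$ to a line parallel to a root. A reduction of a related kind is used for Serre's bounds on characters in \cite[Appendix B]{DMMV}.

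\begin{pro}\label{border}
If $x\in\mathcal A$ minimizes $F$, then $I(x)=\bigcup_{j\in\Sigma(x)}\partial_j$.
\end{pro}

\begin{proof}
Suppose that some $i\in I(x)$ is not in the union. Let $j\in\Sigma(x)$. Then $i\ne j$, so $v_j\in H_i$, and $\alpha_i$ is orthogonal to $\alpha_l$ for all $l\in\Gamma_j$.

The reflections in the walls $H_l$ with $l\notin I(x)\cup\Gamma_j$ fix $v_j$ and commute with those indexed by $\Gamma_j$. By Proposition \ref{nearest}, the points of $v_j+Q$ nearest to $x$ therefore lie in $v_j+\sum_{l\in\Gamma_j}\R\alpha_l$. Hence all the points of $L$ nearest to $x$ lie on $H_i$.

Write $x=x'+\tau_0\alpha_i$ with $x'\in H_i$. Then $\tau_0=t_i(x)/2m_i\in(0,\frac12]$. If $\tau_0=\frac12$, then $x$ is fixed by an affine reflection that preserves $L$ and moves $H_i$ to a parallel hyperplane. This contradicts the previous paragraph, so $\tau_0<\frac12$. For $\tau$ close to $\tau_0$, we have $d(x'+\tau\alpha_i)^2=2\tau^2+\text{const}$.

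Every root or minuscule weight $u\ne\pm\alpha_i$ satisfies $(u,\alpha_i)\in\{0,\pm1\}$. Moreover, $\Psi$ is symmetric with respect to $H_i$, and $(\alpha_i,x')\in\Z$. It follows that
$$\Psi(x'+\tau\alpha_i)=A-B\cos2\pi\tau-C\cos4\pi\tau,\qquad\text{with }C\ge0.$$
Near $\tau_0$, the derivative of $F$ along this line is thus
$$\sin2\pi\tau\,\Big(2\pi B+8\pi C\cos2\pi\tau-\frac{4\tau}{\sin2\pi\tau}\Big).$$
The bracket is strictly decreasing on $(0,\frac12)$. So $\tau_0$ is not a local minimum, a contradiction.
\end{proof}

The extended diagram consists of the branch node $4$ and three arms. A connected subdiagram containing $0$ is adjacent either to a single outside node, or to one node on each of the two arms that do not contain $0$. This gives the first corollary.

\begin{cor}\label{edges}
If $L=Q$, then a minimizer in $\mathcal A$ is a vertex, or lies on one of the edges $[v_i,v_j]$ with
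$$ij=35,\ 15,\ 36,\ 16\ \ (E_6);\qquad ij=25,\ 26,\ 27\ \ (E_7);\qquad ij=12,\ 23\ \ (E_8).$$
\end{cor}

Now let $L=P$, in type $E_6$ or $E_7$. Each special node $j$ is the end of an arm. We give the nodes of such an arm the following weights $\delta_i$, starting from the end: $\frac43,\frac13$ in type $E_6$, and $\frac32,\frac12,\frac16$ in type $E_7$. Let $\kappa_j(x)=\sum\delta_it_i(x)$, where the sum is over the arm of $j$. Then
$$|x-v_j|^2-|x-v_{j'}|^2=\kappa_{j'}(x)-\kappa_j(x)$$
for all special $j$ and $j'$. Indeed, both sides are affine in $x$, and they agree at the vertices. Hence $\Sigma(x)$ is the set of special nodes $j$ for which $\kappa_j(x)$ is largest.

\begin{cor}\label{points}
Let $L=E_6^*$ or $E_7^*$. Up to the symmetries of the extended diagram, a minimizer in $\mathcal A$ is either $0$ or one of the points listed for $L$ in Table \ref{table}. At each of these points $d(x)=|x|$.
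\end{cor}

\begin{proof}
Suppose first that all the $\kappa_j(x)$ vanish. Then $I(x)\subseteq\{4\}$ in type $E_6$, and $I(x)\subseteq\{2,4\}$ in type $E_7$. By Proposition \ref{border}, $I(x)$ is a single node.

Otherwise, $I(x)$ meets the arm of each $j\in\Sigma(x)$, so $\partial_j$ is a single node of that arm. By Proposition \ref{border}, $I(x)$ consists of exactly one node from each of these arms. The equality of the $\kappa_j(x)$ for $j\in\Sigma(x)$ then determines $x$.

Up to symmetry, the possible sets $I(x)$ other than $\{0\}$ are
$$2,\ 4,\ 01,\ 03,\ 23,\ 016,\ 126,\ 035,\ 235\quad\text{in type }E_6,$$
$$1,\ 3,\ 4,\ 2,\ 07,\ 06,\ 05,\ 16,\ 15,\ 35\quad\text{in type }E_7.$$
They give the points of the table, in the same order, and $0\in\Sigma(x)$ in every case.
\end{proof}

\section{Exceptional types}

We put $S(x)=\sum_{\alpha>0}\sin^2\pi(\alpha,x)=|\Phi^+|\psi_\theta(x)$. In Table \ref{table}, each point is written as $x=t\lambda$, where $t$ is the displayed fraction and $\lambda\in P$. We denote by $r_k$ the number of positive roots $\alpha$ with $(\alpha,\lambda)=k$, so that $S(x)=\sum r_k\sin^2\pi kt$. The $r_k$ can be read from the plates of \cite{Bou}. As a check, $\sum k^2r_k$ must equal $|\lambda|^2$ times the Coxeter number.

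\begin{table}[ht]
\caption{Values of $S$ at the points to be checked}\label{table}
\renewcommand{\arraystretch}{1.2}
$$
\begin{array}{c|l|l|c|c}
L & x & r_1,r_2,\dots & |x|^2 & S(x)\\ \hline
E_6^* & \frac12\omega_2 & 20,1 & 1/2 & 20\\
& \frac13\omega_4 & 18,9,2 & 2/3 & 81/4\\
& \frac12\omega_1 & 16 & 1/3 & 16\\
& \frac25\omega_3 & 20,5 & 8/15 & 19.8\ldots\\
& \frac14(\omega_2+\omega_3) & 12,12,4,1 & 7/12 & 20\\
& \frac13(\omega_1+\omega_6) & 16,8 & 4/9 & 18\\
& \frac16(\omega_1+2\omega_2+\omega_6) & 8,7,8,6,0,1 & 5/9 & 79/4\\
& \frac29(\omega_3+\omega_5) & 12,12,4,3 & 16/27 & 19.9\ldots\\
& \frac16(\omega_2+\omega_3+\omega_5) & 10,8,8,4,2,1 & 11/18 & 20\\ \hline
E_7^* & \frac12\omega_1 & 32,1 & 1/2 & 32\\
& \frac13\omega_3 & 30,15,2 & 2/3 & 135/4\\
& \frac14\omega_4 & 24,18,8,3 & 3/4 & 34\\
& \frac12\omega_2 & 35,7 & 7/8 & 35\\
& \frac12\omega_7 & 27 & 3/8 & 27\\
& \frac38\omega_6 & 32,10 & 9/16 & 32.3\ldots\\
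& \frac3{10}\omega_5 & 30,15,5 & 27/40 & 33.6\ldots\\
& \frac14(\omega_1+\omega_6) & 24,17,8,1 & 5/8 & 33\\
& \frac18(\omega_1+2\omega_5) & 4,18,12,3,12,0,4,1 & 11/16 & 33.6\ldots\\
& \frac16(\omega_3+\omega_5) & 15,18,9,9,3,2 & 17/24 & 135/4\\ \hline
E_8 & \frac12\omega_1 & 64,14 & 1 & 64\\
& \frac13\omega_2 & 56,28,8 & 8/9 & 63\\
& \frac14\omega_3 & 42,35,14,7 & 7/8 & 63\\
& \frac16\omega_4 & 30,30,20,15,6,5 & 5/6 & 251/4\\
& \frac15\omega_5 & 40,30,20,10,4 & 4/5 & 125/2\\
& \frac14\omega_6 & 48,30,16,3 & 3/4 & 62\\
& \frac13\omega_7 & 54,27,2 & 2/3 & 243/4\\
& \frac12\omega_8 & 56,1 & 1/2 & 56
\end{array}
$$
\end{table}

\begin{thm}\label{Endual}
The functions $\frac{32}{27}\psi_\theta$ and $\frac{63}{40}\psi_\theta$ define optimal embeddings for $E_6^*$ and $E_7^*$, respectively. Hence $c_2(E_6^*)^2=32\pi^2/81$ and $c_2(E_7^*)^2=9\pi^2/20$.
\end{thm}

\begin{proof}
The two functions are $8S/243$ and $S/40$. By Corollary \ref{points} and Table \ref{table}, they dominate $d^2$. Equality holds at $v_4$ in type $E_6$, where $\psi_\theta=\frac9{16}$, and at $v_2$ in type $E_7$, where $\psi_\theta=\frac59$. Now apply Proposition \ref{bounds}(3).
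\end{proof}

For the root lattices, we parametrize edges as follows. Deleting a node $j$ from the extended diagram leaves a basis of a root subsystem of rank $n$. The edge $[v_j,v_i]$ consists of the points $v_j+\tau\varpi$, $0\le\tau\le1/m_i$, where $\varpi$ is the fundamental weight of this subsystem that corresponds to $\alpha_i$. In a component of type $A_{N-1}$, we write the fundamental weights as $\varpi_p=\eps_1+\dots+\eps_p$. Here $(\eps_k,\eps_k)=1-\frac1N$, and $(\eps_k,\eps_l)=-\frac1N$ for $k\ne l$.

\begin{lem}\label{E6}
For $L=E_6$, we have $\frac{16}9\psi_{\omega_1}\ge d^2$, with equality at $v_1$.
\end{lem}

\begin{proof}
Let $\chi(x)=\sum_{u\in W\omega_1}\ee((u,x))$. The function to be considered is
$$\Psi=\frac89-\frac8{243}\re\chi.$$
It is invariant under the automorphism of the finite diagram. We have $\chi(v_2)=3$ and $\chi(v_4)=0$, so $F>0$ at these two vertices. By Corollary \ref{edges}, it remains to treat three edges.

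{\em The edge $[v_1,v_6]$.} Write $x=\frac12(\omega_1+\omega_6)+y(\omega_6-\omega_1)$, with $|y|\le\frac12$. The vector $\omega_6-\omega_1$ belongs to $W\omega_1$. Its products with the $27$ weights are $\frac43,\frac13,-\frac23$, with multiplicities $1,16,10$. Putting $\varphi=2\pi y/3$ and $c=\cos\varphi\in[\frac12,1]$, we find
$$\re\chi=\cos4\varphi-16\cos\varphi+10\cos2\varphi=8c^4+12c^2-16c-9.$$
Since $1-c=2\sin^2(\pi y/3)\ge2y^2$, we have $|x|^2=1+\frac43y^2\le1+\frac23(1-c)$. The difference $\Psi-1-\frac23(1-c)$ is concave in $c$. It is zero at $c=\frac12$ and positive at $c=1$. So $F\ge0$ on this edge, and $F(v_1)=0$.

For the other two edges we delete the node $5$. The chain $1,3,4,2,0$ has type $A_5$, and $v_5=-\varpi_5=\eps_6$. Up to a common sign, the $27$ weights project on the span of this chain to the vectors $\eps_k+\eps_l$ ($k<l$), once each, and $-\eps_k$, twice each. We use this choice of sign, which does not affect $\re\chi$.

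{\em The edge $[v_5,v_3]$.} Here $x=\eps_6+\tau\varpi_2$ with $0\le\tau\le\frac12$, and
$$\chi=\ee(-\tfrac13)\big(\ee(\tfrac{4\tau}3)+2\ee(-\tfrac{2\tau}3)\big).$$
Thus $\re\chi=2c^2-2c-1<0$, where now $c=\cos\frac{\pi(4\tau-1)}3\in[\frac12,1]$. Hence $\Psi>\frac89>\frac56\ge|x|^2$.

{\em The edge $[v_5,v_1]$.} Write $x=\eps_6+(1-r)\varpi_1$ with $0\le r\le1$, and put $\varphi=\pi r/3$ and $c=\cos\varphi\in[\frac12,1]$. Then $|x|^2=\frac43-\frac43r+\frac56r^2$, and $\chi=\ee(\frac13)z$, where
$$z=5e^{-4i\varphi}+10e^{2i\varphi}+2e^{5i\varphi}+10e^{-i\varphi}.$$
Since $\im z=8(1-c)(4c-1)\sin^3\varphi\ge0$, we have $\Psi\ge\frac89+\frac4{243}\re z$.

From $\cos t\ge1-t^2/2$ we get $\re z\ge27-10\pi^2r^2$. Hence $\Psi\ge\frac43-\frac53r^2$, which is at least $|x|^2$ for $r\le\frac8{15}$.

Moreover, $\re z=32c^5+40c^4-40c^3-20c^2+20c-5$. Its derivative $20(2c-1)(4c^3+6c^2-1)$ is nonnegative on $[\frac12,1]$, so $\re z\ge-\frac32$. For $r\ge\frac8{15}$, this gives $\Psi\ge\frac{70}{81}>\frac{116}{135}\ge|x|^2$.
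\end{proof}

\begin{lem}\label{E7}
For $L=E_7$, we have $\frac74\psi_{\omega_7}\ge d^2$, with equality at $v_2$.
\end{lem}

\begin{proof}
We delete the node $2$. The chain $0,1,3,4,5,6,7$ has type $A_7$, we have $v_2=-\eps_1$, and the $56$ weights are $\pm(\eps_k+\eps_l)$, $k<l$. At $x=v_2+\tau\varpi_p$ we obtain
$$|x|^2=\frac78+\frac{8-p}8\,\tau(p\tau-2),\qquad \Psi=\frac78+\frac{G_p(\tau)}{32},$$
where
$$G_p(\tau)=\binom p2\sin\frac{(8-p)\pi\tau}2+p(8-p)\sin\frac{(4-p)\pi\tau}2-\binom{8-p}2\sin\frac{p\pi\tau}2.$$
In particular, $F(v_2)=0$. At $v_1,v_3,v_4$, the values of $\Psi$ are $\frac34,\frac{27}{32},\frac78$, and those of $|x|^2$ are $\frac12,\frac23,\frac34$. The edges of Corollary \ref{edges} correspond to $p=5,6,7$.

For $p=5$, we have $\tau\le\frac13$ and $G_5=20\sin^3\frac{\pi\tau}2-48\sin^5\frac{\pi\tau}2\ge0$. Hence $\Psi\ge\frac78\ge|x|^2$.

For $p=6$, we have $\tau\le\frac12$ and $G_6=4\sin^3\pi\tau\ge32\tau^3$. Hence $F\ge\frac12\tau(1-\tau)(1-2\tau)\ge0$.

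For $p=7$, we have $\tau\le1$ and $G_7=28\sin^3\frac{\pi\tau}2\ge28\tau^3$. Hence $F\ge\frac18\tau(7\tau^2-7\tau+2)\ge0$.
\end{proof}

\begin{lem}\label{E8}
For $L=E_8$, we have $\frac{15}8\psi_\theta\ge d^2$, with equality at $v_1$.
\end{lem}

\begin{proof}
Here $\Psi=S/64$, and the vertices are covered by Table \ref{table}.

In the coordinates of \cite{Bou}, the edge $[v_1,v_2]$ consists of the points $x=(y,\dots,y,1-y)$ with $0\le y\le\frac16$. Put $s=\sin^2\pi y\le\frac14$. Summing separately over the integral and the half-integral roots, we get
$$\sum_{\alpha\in\Phi}\cos2\pi(\alpha,x)=112(1-2s)^2-128\big((1-s)^4-s^4\big).$$
Therefore
$$\Psi=1-\tfrac14s+\tfrac54s^2-2s^3\ge1-\tfrac14s\ge1-4y^2\ge1-2y+8y^2=|x|^2.$$

Finally, consider $[v_2,v_3]$. The gradient of $\Psi$ vanishes at each vertex $v$ of $\mathcal A$, since the stabilizer of $v$ fixes no other point. The second derivative of $\Psi$ in any unit direction is at least $-2\Lambda$, where $\Lambda=15\pi^2/32<5$. So, for $v=v_2$ and for $v=v_3$,
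$$F(x)\ge\tfrac{63}{64}-5|x-v|^2-|x|^2\qquad(x\in\mathcal A).$$
The right-hand side is concave in $x$ and positive at $v$. It is also positive at the midpoint of the edge, where $|x-v|^2=\frac7{288}$ and $|x|^2=\frac{247}{288}$. Thus $F>0$ on both halves of the edge.
\end{proof}

\begin{thm}\label{En}
We have $c_2(E_6)^2=32\pi^2/81$, $c_2(E_7)^2=3\pi^2/8$ and $c_2(E_8)^2=15\pi^2/32$.
\end{thm}

\begin{proof}
By the three lemmas, we only need to check the maximality condition of Proposition \ref{bounds}(3).

In type $E_6$, $\psi_u(v_1)$ equals $0$ for $u\in Q$ and $\frac34$ otherwise, and $\omega_1$ is a shortest vector of $P\setminus Q$.

In type $E_7$, the ratio $\psi_u(v_2)/|u|^2$ equals $\frac13$ for $u\in W\omega_7$ and $\frac5{18}$ for $u\in\Phi$. All other nonzero $u\in P$ have $|u|^2\ge\frac72$, so their ratio is at most $\frac27$.

In type $E_8$, we have $\psi_\theta(v_1)=\frac8{15}\ge\frac12$.
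\end{proof}

\section{Compact Lie groups}

We now extend the optimal embeddings from the torus to the group. All groups carry bi-invariant Riemannian metrics.

\begin{thm}\label{groups}
Let $G$ be a compact simply connected Lie group, or one of the adjoint groups of type $A_n$, $E_6$, $E_7$. If $T$ is a maximal torus, then $c_2(G)=c_2(T)$. For simple simply connected $G$, the values are as follows:
$$
\begin{array}{c|c|c|c|c|c|c}
G & SU(n+1) & Spin(2n),\ Spin(2n+1) & Sp(n) & G_2 & F_4 & E_n\\ \hline
c_2(G) & c_2(A_n) & c_2(D_n)\quad(n\ge3) & \pi/2 & c_2(A_2) & c_2(D_4) & c_2(E_n)
\end{array}
$$
Here $D_3=A_3$. For the three kinds of adjoint groups, the values are $c_2(A_n^*)$, $c_2(E_6^*)$ and $c_2(E_7^*)$.
\end{thm}

\begin{proof}
A compact simply connected group is the Riemannian product of its simple factors, so we may assume that $G$ is simple. By Proposition \ref{geodesic}, $T=\mathcal E/L$ is embedded isometrically in $G$. Hence $c_2(G)\ge c_2(T)$. In the simply connected case, $L$ is the coroot lattice, which is similar to $A_n$, $D_n$, $A_1^n$, $A_2$, $D_4$ or $E_n$, in the order of the table. In the adjoint cases, $L$ is similar to $P$.

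If $\rho$ is a unitary representation of $G$, then
$$|\rho(\exp x)-1|^2=4\sum_u\sin^2\pi(u,x),$$
where $u$ runs over the weights of $\rho$, with multiplicity. Zero weights contribute nothing. Therefore the optimal function $\Psi$ for $L$ can be written as $\sum_kb_k|\rho_k(\exp x)-1|^2$, with $b_k\ge0$, using the following representations:
\begin{itemize}
\item the exterior powers of the standard representation, for $SU(n+1)$;
\item the vector representation and the full spin representation, for $Spin(2n)$ and $Spin(2n+1)$;
\item the standard representation, for $Sp(n)$, where $\Psi=\frac14\sum\sin^2\pi x_i$;
\item the representations of dimension $7$, $26$, $27$ and $56$, for $G_2$, $F_4$, $E_6$ and $E_7$;
\item the adjoint representation, for $E_8$ and for the adjoint groups.
\end{itemize}
For $Spin(7)$ and $G_2$, we use that $\omega_k$ and $\omega_{N-k}$ have equal coefficients in Lemma \ref{shift}. For $F_4$, we use that the constant $b$ in \eqref{psiD} is $\frac12$ when $n=4$, by Remark \ref{remD}. Thus $\Psi$ gives the same weight to all $24$ minimal vectors of $D_4^*$, and these are the nonzero weights of the representation.

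Let $f(g)=(\sqrt{b_k}\,\rho_k(g))_k$. Given $g,g'\in G$, choose $x\in\mathcal E$ such that $g^{-1}g'$ is conjugate to $\exp x$. Then $|f(g)-f(g')|^2=\Psi(x)$ and $d_G(g,g')=d(x)$. Since $d^2\le\Psi\le c_2(T)^2d^2$, we conclude that $c_2(G)\le c_2(T)$.
\end{proof}

Since $b_n\le1$, every simple simply connected group that is not of type $A$ has distortion at most $\pi\sqrt3/2$. The growth in type $A$ comes from the centre, because the measure in the proof of Theorem \ref{An} is supported on the scalar matrices. It disappears in the quotient by the centre: by Theorem \ref{Andual}, $c_2(PU(n))<\pi/\sqrt3$ for all $n\ge2$.

\begin{thebibliography}{99}

\bibitem{ART} I. Agarwal, O. Regev, Y. Tang, {\em Nearly optimal embeddings of flat tori}, APPROX/RANDOM 2020, LIPIcs {\bf 176}, 43:1--43:14.

\bibitem{BDMQV} B. Blum-Smith, H. Derksen, D. G. Mixon, Y. Qaddura, B. Vose, {\em Estimating the Euclidean distortion of an orbit space}, arXiv:2506.04425.

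\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{CM} P. Cellini, M. Marietti, {\em Root polytopes and Borel subalgebras}, Int. Math. Res. Not. (2015), no. 12, 4392--4420.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, {\em Sphere packings, lattices and groups}, third edition, Springer, New York, 1999.

\bibitem{DMMV} M. Dutour Sikiri\'c, D. Madore, P. Moustrou, F. Vallentin, {\em Coloring the Voronoi tessellation of lattices}, arXiv:1907.09751.

\bibitem{HR} I. Haviv, O. Regev, {\em The Euclidean distortion of flat tori}, J. Topol. Anal. {\bf 5} (2013), 205--223.

\bibitem{HLVZ} A. Heimendahl, M. L\"ucke, F. Vallentin, M. C. Zimmermann, {\em A semidefinite program for least distortion embeddings of flat tori into Hilbert spaces}, arXiv:2210.11952, version of March 2026.

\bibitem{KN} S. Khot, A. Naor, {\em Nonembeddability theorems via Fourier analysis}, Math. Ann. {\bf 334} (2006), 821--852.

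\bibitem{MV} P. Moustrou, F. Vallentin, {\em Least distortion Euclidean embeddings of flat tori}, Proceedings of ISSAC 2023, ACM, 2023.

\end{thebibliography}

\end{document}
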